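# Parker's Ext formulas for SL₂ from one short exact sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parker computed the extension groups between Weyl modules and simple modules for $\mathrm{SL}_2$ in positive characteristic, and for quantum $\mathrm{GL}_2$, by proving that several Lyndon–Hochschild–Serre spectral sequences degenerate. We derive her formulas from one short exact sequence of modules over the divided power algebra, whose first map vanishes on Tor by the Künneth formula. The proof uses no spectral sequence and no cohomology of the Frobenius kernel of $\mathrm{SL}_2$. It is the same for every prime and every root of unity.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $G=\mathrm{SL}_2(k)$. Write $\Delta(\lambda)$, $\nabla(\lambda)=\Delta(\lambda)^*$ and $L(\lambda)$ for the Weyl, induced and simple modules of highest weight $\lambda\ge0$. These three modules coincide for $\lambda<p$. Write $N^F$ for the Frobenius twist of $N$. An unadorned $\operatorname{Ext}$ is taken in the category of rational $G$-modules.

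### Previous results

Erdmann [E], Cox [C] and Cox–Erdmann [CE] determined $\operatorname{Ext}^1$ and $\operatorname{Ext}^2$ between Weyl modules for $\mathrm{SL}_2$ and quantum $\mathrm{GL}_2$. Parker [P, Theorems 4.1, 4.3, 5.1, 6.1] found recursions in all degrees that determine $\operatorname{Ext}^*(X,Y)$ whenever each of $X,Y$ is a Weyl module or a simple module. She also gave quantum versions.

Her proof computes Hom and Ext between Weyl modules over the Frobenius kernel $G_1$ and builds $G$-equivariant $G_1$-injective resolutions. It then reconstructs the Lyndon–Hochschild–Serre spectral sequence and proves degeneration using derived couples. The case of two Weyl modules needs an additional argument, and so does $p=2$.

There are later approaches to parts of her theorem.

* Miemietz and Turner [MT1, MT2] determine the Yoneda algebras of the simple modules and of the Weyl modules, using a theory of Koszul duality for 2-functors.
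* Lux, Ngo and Zhang [LNZ] compute $\operatorname{Ext}^*(k,\Delta(\mu))$ by passing to a Borel subgroup. For a general Weyl module in the first argument they use Parker's theorem.
* Raicu and VandeBogert [RV2] give a closed generating function for $\operatorname{Ext}^*(\Delta(\lambda),\Delta(\mu))$. They use Koszul–Ringel duality and their calculation of stable sheaf cohomology [RV1]. Generating functions for $\lambda=0$ had been derived from Parker's recursion in [EHP].

### The result

For $0\le j\le p-2$ put $\bar\jmath=p-2-j$. Let $j_n=j$ for even $n$ and $j_n=\bar\jmath$ for odd $n$. For a condition $S$, the symbol $[S]\,V$ means $V$ if $S$ holds and $0$ otherwise. We set $\Delta(-1)=\nabla(-1)=0$, and Ext groups of negative degree are zero.

**Theorem 1.** *Let $N$ be a finite-dimensional $G$-module, let $a,b\ge0$ and $0\le i,j\le p-1$, and put $M=N^F\otimes\Delta(pb+j)$. If $i,j\le p-2$, then for all $m$*

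$$
\begin{aligned}
\operatorname{Ext}^m(M,\nabla(pa+i))\cong{}&[j=i]\operatorname{Ext}^m(N\otimes\Delta(b),\nabla(a))\\
&\oplus\bigoplus_{n\ge1,\ j_n=i}\operatorname{Ext}^{m-n}(N,\nabla(a+b+n)),
\end{aligned}\tag{A}
$$

$$
\begin{aligned}
\operatorname{Ext}^m(M,\Delta(pa+i))\cong{}&[j=\bar\imath]\operatorname{Ext}^m(N\otimes\Delta(b),\Delta(a-1))\\
&\oplus\bigoplus_{1\le n<a-b,\ j_n=\bar\imath}\operatorname{Ext}^{m-n}(N,\Delta(a-b-n-1))\\
&\oplus\bigoplus_{n\ge\max(0,a-b),\ j_n=i}\operatorname{Ext}^{m-n}(N,\nabla(n+b-a)).
\end{aligned}\tag{B}
$$

*If $i=j=p-1$, the two left sides are $\operatorname{Ext}^m(N\otimes\Delta(b),\nabla(a))$ and $\operatorname{Ext}^m(N\otimes\Delta(b),\Delta(a))$ respectively. If exactly one of $i,j$ equals $p-1$, both are zero.*

Parker's four theorems come from the special cases $b=0$ and $N=k$.

**What is new.** The main contribution is the proof in §§2–3. It also gives the common generalisation above, with $N$ and $b$ both arbitrary. In §4 we read off Parker's statements. In §5 we solve the recursions for all four families of Ext groups. In §6 we check that the same proof works for quantum $\mathrm{GL}_2$. Parker's general degeneration criterion [P, §2] is not needed and is not reproved.

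The tools are classical. Passing to the Borel subgroup goes back to [CPSvdK], and it is used with the antidominant weight $-\mu-2$ in [LNZ]. The factorisation of the divided power algebra underlies the usual description of the cohomology of the additive group, and a similar Künneth argument is used for finite groups in [Ca]. Breaking up a long exact sequence by a map that vanishes on Tor is familiar from Betti splittings of monomial ideals [FHV]. The point here is that the sequence (3.3) makes these tools sufficient for the whole theorem.

## 2. Reduction to the divided power algebra

Let $B\subset G$ be the lower triangular subgroup, and let $k_\nu$ be its one-dimensional module of weight $\nu\in\mathbb Z$. Let $D$ be the commutative graded algebra with basis $f_0,f_1,\dots$, where $f_n$ has weight $-2n$ and

$$f_rf_s=\binom{r+s}{r}f_{r+s}.$$

A rational $B$-module is the same as a graded $D$-module in which each vector is killed by almost all $f_n$. The matrix $\left(\begin{smallmatrix}1&0\\ s&1\end{smallmatrix}\right)$ acts as $\sum s^nf_n$. On a tensor product, $f_n$ acts as $\sum_h f_h\otimes f_{n-h}$. On $N^F$ the weights are multiplied by $p$, the element $f_{pn}$ acts as $f_n$ does on $N$, and the other $f_r$ act as zero.

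We use two textbook facts about $G$.

**(W)** If $g_\lambda$ is a highest weight vector of $\Delta(\lambda)$, then the vectors $f_ng_\lambda$ with $0\le n\le\lambda$ form a basis, and $f_ng_\lambda=0$ for $n>\lambda$ [J, II.2.13, II.2.16].

**(K)** For finite-dimensional $G$-modules $M,X$ and $\lambda\ge-1$,

$$\operatorname{Ext}_B^m(M,X\otimes k_\lambda)\cong\operatorname{Ext}_G^m(M,X\otimes\nabla(\lambda)).$$

Fact (K) is Frobenius reciprocity together with $H^{>0}(\mathbb P^1,\mathcal O(\lambda))=0$. Indeed, by this vanishing and the tensor identity, induction takes an injective resolution of $X\otimes k_\lambda$ to one of $X\otimes\nabla(\lambda)$ [J, I.4.5, I.4.8, II.5.2].

Put

$$E^m(M,\nu)=\operatorname{Ext}^m_B(M,k_\nu).$$

**Lemma 2.** *Let $M$ be a finite-dimensional $G$-module. For $m,\nu\in\mathbb Z$ and $\lambda\ge-1$,*

$$\operatorname{Ext}^m(M,\nabla(\lambda))\cong E^m(M,\lambda),\qquad \operatorname{Ext}^m(M,\Delta(\lambda))\cong E^{m+1}(M,-\lambda-2),\tag{2.1}$$

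$$E^m(M,\nu)\cong\bigl(\operatorname{Tor}^D_m(k,M)_\nu\bigr)^*.\tag{2.2}$$

*Proof.* The first isomorphism is (K) with $X=k$. By (W) there is an exact sequence of $B$-modules

$$0\to k_{-\lambda-2}\to\Delta(\lambda+1)\otimes k_{-1}\to\Delta(\lambda)\to0.$$

By (K), $\operatorname{Ext}_B^*(M,-)$ vanishes on the middle term and agrees with $\operatorname{Ext}_G^*(M,-)$ on the last term. The connecting map gives the second isomorphism.

For (2.2), let $C_\bullet\to k$ be the normalised bar resolution. Thus $C_m=D\otimes D_+^{\otimes m}$, where $D_+$ is spanned by the $f_n$ with $n>0$. Let $I^m$ be the shifted graded dual of $C_m$, defined by $(I^m)_\mu=((C_m)_{\nu-\mu})^*$. Its weights are bounded below, so it is a $B$-module. For every $B$-module $V$,

$$\operatorname{Hom}_B(V,I^m)=\bigl((C_m\otimes_DV)_\nu\bigr)^*.$$

This is exact in $V$, so $I^\bullet$ is an injective resolution of $k_\nu$. Put $V=M$ and take cohomology. ∎

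## 3. Proof of Theorem 1

Let $x=f_1$, and let $A=k[x]/(x^p)$ be the subalgebra of $D$ spanned by $f_0,\dots,f_{p-1}$. Lucas' congruence for binomial coefficients gives

$$f_{pn}f_r=f_{pn+r}\quad(0\le r<p),\qquad f_{pn}f_{pn'}=\binom{n+n'}{n}f_{p(n+n')}.$$

Hence $f_n\otimes f_r\mapsto f_{pn+r}$ is an algebra isomorphism $D\otimes A\to D$.

For a graded $D$-module $V$ and a graded $A$-module $Y$, let $V\boxtimes Y$ be the resulting $D$-module on the space $V\otimes Y$:

$$f_{pn+r}(v\otimes y)=f_nv\otimes f_ry,\qquad \operatorname{wt}(v\otimes y)=p\operatorname{wt}(v)+\operatorname{wt}(y).$$

The rules for twists and tensor products in §2 show that

$$N^F\otimes(V\boxtimes Y)=(N\otimes V)\boxtimes Y.\tag{3.1}$$

The tensor product of free resolutions of $V$ and $Y$ is a free resolution of $V\boxtimes Y$. This gives the Künneth formula

$$\operatorname{Tor}^D_*(k,V\boxtimes Y)\cong\operatorname{Tor}^D_*(k,V)\otimes\operatorname{Tor}^A_*(k,Y).\tag{3.2}$$

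It is natural in $V$ and $Y$, and weights in the first factor on the right are multiplied by $p$.

**Proposition 3.** *Let $N$ be a finite-dimensional $G$-module, $b\ge0$, $c\in\mathbb Z$ and $0\le i,j\le p-1$. Then*

$$E^m(N^F\otimes\Delta(pb+j),\,pc+i)\cong[j=i]\,E^m(N\otimes\Delta(b),c)\ \oplus\bigoplus_{n\ge1,\ j_n=i}E^{m-n}(N,c+b+n),$$

*where the last sum is omitted if $j=p-1$.*

*Proof.* Let $Q$ be the free $A$-module on a generator $y$ of weight $j$, and let $Q'=x^{j+1}Q$. By (W), the module $\Delta(b)\boxtimes Q$ has basis $f_n(g_b\otimes y)$ for $0\le n\le pb+p-1$, and its generator has weight $pb+j$. The basis vectors with $n>pb+j$ span $k_{-b}\boxtimes Q'$, where $k_{-b}$ is the lowest weight line of $\Delta(b)$. By (W) again, the quotient is $\Delta(pb+j)$. Tensoring with $N^F$ and using (3.1), we obtain the exact sequence

$$0\to(N\otimes k_{-b})\boxtimes Q'\longrightarrow(N\otimes\Delta(b))\boxtimes Q\longrightarrow N^F\otimes\Delta(pb+j)\to0.\tag{3.3}$$

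Its first map is the $\boxtimes$-product of two inclusions.

The inclusion $Q'\to Q$ induces zero on $\operatorname{Tor}^A_*(k,-)$. In degree $0$ this holds because $Q'\subseteq xQ$, and in positive degrees because $Q$ is free. By (3.2), *the first map of (3.3) induces zero on $\operatorname{Tor}^D_*(k,-)$*. The long exact sequence therefore gives an isomorphism of graded vector spaces

$$\operatorname{Tor}^D_m\bigl(k,N^F\otimes\Delta(pb+j)\bigr)\cong\operatorname{Tor}^D_m\bigl(k,(N\otimes\Delta(b))\boxtimes Q\bigr)\oplus\operatorname{Tor}^D_{m-1}\bigl(k,(N\otimes k_{-b})\boxtimes Q'\bigr).$$

It remains to read off weights. The space $\operatorname{Tor}_*^A(k,Q)$ is one-dimensional, of degree $0$ and weight $j$. If $j=p-1$, then $Q'=0$. Otherwise $Q/Q'$ has the periodic minimal resolution

$$\cdots\xrightarrow{x^{p-1-j}}A\xrightarrow{x^{j+1}}A\xrightarrow{x^{p-1-j}}A\xrightarrow{x^{j+1}}Q.$$

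Its generators have weights $j,\ -j-2,\ j-2p,\ -j-2-2p,\dots$, that is, weight $j_n-pn$ in degree $n$. So $\operatorname{Tor}^A_{n-1}(k,Q')$ is one-dimensional of weight $j_n-pn$ for each $n\ge1$.

Now apply (3.2), take the part of weight $pc+i$, and use (2.2). The first summand gives $[j=i]\,E^m(N\otimes\Delta(b),c)$. In the second, $\operatorname{Tor}^D_{m-n}(k,N)_\nu$ appears in weight $p(\nu-b-n)+j_n$. This equals $pc+i$ exactly when $j_n=i$ and $\nu=c+b+n$. ∎

*Proof of Theorem 1.* Suppose first that $i,j\le p-2$. By (2.1), Proposition 3 with $c=a$ is (A).

For (B), note that $-(pa+i)-2=p(-a-1)+\bar\imath$. Apply Proposition 3 in degree $m+1$, with $c=-a-1$ and with $\bar\imath$ in place of $i$. By (2.1), its left side and its first summand are those of (B). The summand indexed by $n\ge1$ occurs when $j_n=\bar\imath$, and it is

$$E^{m+1-n}(N,n+b-a-1)\cong\begin{cases}\operatorname{Ext}^{m-n}(N,\Delta(a-b-n-1))&\text{if }n<a-b,\\ 0&\text{if }n=a-b,\\ \operatorname{Ext}^{m-(n-1)}(N,\nabla((n-1)+b-a))&\text{if }n>a-b.\end{cases}$$

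Renaming $n-1$ as $n$ in the last case gives (B).

If $i=j=p-1$, take $c=a$ and $c=-a-2$ in Proposition 3. If exactly one of $i,j$ equals $p-1$, the proposition has no summands. Here we use that $\nu\equiv-1\pmod p$ if and only if $-\nu-2\equiv-1\pmod p$. ∎

## 4. Parker's formulas

In this section $0\le i,j\le p-2$, and $N,X$ are finite-dimensional $G$-modules. For odd $p$, the condition $j_n=i$ selects the even $n$ if $j=i$ and the odd $n$ if $j=\bar\imath$. For $p=2$ it holds for all $n$. This accounts for the separate cases in [P].

**[P, Theorem 4.1].** Put $b=0$ in (B):

$$\operatorname{Ext}^m(N^F\otimes L(j),\Delta(pa+i))\cong\bigoplus_{\substack{0\le n<a\\ j_n=\bar\imath}}\operatorname{Ext}^{m-n}(N,\Delta(a-n-1))\oplus\bigoplus_{\substack{n\ge a\\ j_n=i}}\operatorname{Ext}^{m-n}(N,\nabla(n-a)).\tag{4.1}$$

**[P, Theorem 4.3].** Put $a=b=0$ in (A) and replace $N$ by $N\otimes X^*$:

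$$\operatorname{Ext}^m(N^F\otimes L(j),X^F\otimes L(i))\cong\bigoplus_{n\ge0,\ j_n=i}\operatorname{Ext}^{m-n}(N,\nabla(n)\otimes X).\tag{4.2}$$

**[P, Theorem 6.1].** Put $b=0$ and $N=X^*$ in (A), and dualise:

$$\operatorname{Ext}^m(\Delta(pa+i),X^F\otimes L(j))\cong\bigoplus_{n\ge0,\ j_n=i}\operatorname{Ext}^{m-n}(\Delta(a+n),X).\tag{4.3}$$

**[P, Theorem 5.1].** We put $N=k$ in (B) and discard the terms that vanish for weight reasons. The bar resolution shows that

$$\text{if $V$ has weights}\le\lambda,\text{ then }\operatorname{Tor}^D_m(k,V)\text{ has weights}\le\lambda-2m.\tag{4.4}$$

Together with Lemma 2, this gives the first two of the following facts.

1. $\operatorname{Ext}^m(k,\nabla(c))$ is $k$ for $m=c=0$ and is zero otherwise.
2. $\operatorname{Ext}^m(\Delta(\lambda),\Delta(\mu))=0$ if $2m>\mu-\lambda$. To see this, let $K$ be the kernel of the map onto $\Delta(\lambda)$ from the free $D$-module on $g_\lambda$. Its weights are at most $-\lambda-2$, and $\operatorname{Tor}^D_{m+1}(k,\Delta(\lambda))$ embeds in $\operatorname{Tor}^D_m(k,K)$.
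3. $\operatorname{Ext}^*(\Delta(\lambda),\Delta(\mu))=0$ if $\mu-\lambda$ is odd, because all weights of $D$ are even.

For $d=a-b\ge0$ and $i=j_d$, facts 1 and 3 reduce (B) to

$$
\begin{aligned}
\operatorname{Ext}^m(\Delta(pb+j),\Delta(pa+i))\cong{}&[d\text{ odd}]\operatorname{Ext}^m(\Delta(b),\Delta(a-1))\\
&\oplus\bigoplus_{\substack{1\le n<d\\ d-n\text{ odd}}}\operatorname{Ext}^{m-n}(k,\Delta(d-n-1))\ \oplus\ [m=d]\,k.
\end{aligned}\tag{4.5}
$$

By fact 2, all terms except the last vanish for $m\ge d$. So the group is $k$ for $m=d$ and zero for $m>d$. This is Parker's statement. If $d<0$, the group is zero by fact 2. If $d\ge0$ and $i\ne j_d$, every term of (B) vanishes by facts 1 and 3.

**[P, Corollaries 4.2, 6.2, 5.2].** Separating the term $n=0$ and shifting $n$ by one in (4.1) and (4.3) gives

$$\operatorname{Ext}^m(N^F\otimes L(j),\Delta(pa+i))\cong[j=\bar\imath]\operatorname{Ext}^m(N,\Delta(a-1))\oplus\operatorname{Ext}^{m-1}(N^F\otimes L(j),\Delta(p(a-1)+\bar\imath))\tag{4.6}$$

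for $a\ge1$, and

$$\operatorname{Ext}^m(\Delta(pa+i),X^F\otimes L(j))\cong[j=i]\operatorname{Ext}^m(\Delta(a),X)\oplus\operatorname{Ext}^{m-1}(\Delta(p(a+1)+\bar\imath),X^F\otimes L(j)).\tag{4.7}$$

For odd $d$, the same shift in (4.5) gives

$$\operatorname{Ext}^m(\Delta(pb+\bar\imath),\Delta(pa+i))\cong\operatorname{Ext}^m(\Delta(b),\Delta(a-1))\oplus\operatorname{Ext}^{m-1}(\Delta(pb+\bar\imath),\Delta(p(a-1)+\bar\imath)).\tag{4.8}$$

For even $d$, the right side of (4.5) depends only on $d$ and $m$. Hence

$$\operatorname{Ext}^m(\Delta(pb+i),\Delta(pa+i))\cong\operatorname{Ext}^m(\Delta(i),\Delta(pd+i))\cong\operatorname{Ext}^{m-1}(\Delta(i),\Delta(p(d-1)+\bar\imath)),\tag{4.9}$$

where the last isomorphism, for $d>0$, follows from (4.6) and fact 3.

## 5. Solving the recursions

This section is not needed for the results above. It gives the dimensions of all four families of Ext groups in closed form. Put

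$$P_M(z)=\sum_{m,\nu}\dim E^m(M,\nu)\,t^mz^\nu.$$

By (2.2) and (4.4), $P_M\in\mathbb Z[t]((z^{-1}))$ and $P_k=1+O(z^{-2})$. By (2.1):

* $\dim\operatorname{Ext}^m(M,\Delta(\mu))$ is the coefficient of $t^{m+1}z^{-\mu-2}$ in $P_M$;
* $\dim\operatorname{Ext}^m(\Delta(\mu),M^*)=\dim\operatorname{Ext}^m(M,\nabla(\mu))$ is the coefficient of $t^mz^\mu$ in $P_M$.

Define

$$R_j(z)=\frac{z^j+tz^{-j-2}}{1-t^2z^{-2p}}\quad(0\le j\le p-2),\qquad R_{p-1}(z)=z^{p-1}.$$

Proposition 3 says that

$$P_{N^F\otimes\Delta(pb+j)}(z)=z^jP_{N\otimes\Delta(b)}(z^p)+z^{-pb}\bigl(R_j(z)-z^j\bigr)P_N(z^p).\tag{5.1}$$

Write $\lambda=\sum_r\lambda_rp^r$ in base $p$. Put $\lambda_{<r}=\sum_{s<r}\lambda_sp^s$ and $\lambda_{>r}=\sum_{s>r}\lambda_sp^s$. Iterating (5.1) with $b=0$, and using Steinberg's tensor product theorem $L(pa+j)\cong L(a)^F\otimes L(j)$, gives

$$P_{L(\lambda)}(z)=\prod_{r\ge0}R_{\lambda_r}(z^{p^r}).\tag{5.2}$$

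Iterating (5.1) with $N=k$ gives

$$P_{\Delta(\lambda)}(z)=z^\lambda+\sum_{r\ge0}z^{\lambda_{<r}-\lambda_{>r}}\bigl(R_{\lambda_r}(z^{p^r})-z^{\lambda_rp^r}\bigr)\prod_{s>r}R_0(z^{p^s}).\tag{5.3}$$

Both iterations converge $z^{-1}$-adically, since $P_k(z^{p^r})\to1$. These formulas determine $\operatorname{Ext}^*(L,\Delta)$, $\operatorname{Ext}^*(\Delta,L)$ and $\operatorname{Ext}^*(\Delta,\Delta)$. Formula (5.3) is equivalent to the generating function of [RV2].

For two simple modules we use, as Parker does, the decomposition of a tensor product of restricted simple modules into indecomposable tilting modules $T(c)$. The facts needed are these [DH, §1], [J, II.E].

* For $c\le p-1$, $T(c)=L(c)$.
* For $p\le c\le2p-2$, $T(c)$ has the character of $\Delta(c)\oplus\Delta(2p-2-c)$. It is projective over $G_1$, hence free over $A$.
* For $0\le i,j\le p-1$, $L(i)\otimes L(j)\cong\bigoplus_{c\in S(i,j)}T(c)$. The set $S(i,j)$ is obtained from $\{i+j,i+j-2,\dots,|i-j|\}$ by deleting $2p-2-c$ for each member $c\ge p$.

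Put $R_c(z)=z^c+z^{2p-2-c}$ for $p\le c\le2p-2$. We claim that

$$P_{N^F\otimes T(c)}(z)=R_c(z)P_N(z^p)\qquad(0\le c\le2p-2).\tag{5.4}$$

For $c<p$ this is (5.1). For $c\ge p$, dividing the character of $T(c)$ by that of $A$ shows that $T(c)/xT(c)$ has character $R_c$. Its two weights differ by less than $2p$, so $D_+$ acts on it as zero. Since $N^F\otimes T(c)$ is $A$-free, a $D$-free resolution of it stays exact modulo $x$. The result is a free resolution over $D/xD$ of $N^F\otimes(T(c)/xT(c))$, which is a sum of two shifted copies of $N^F$. Since $f_n\mapsto f_{pn}$ identifies $D$ with $D/xD$, (5.4) follows.

Now $\operatorname{Ext}^m(L(\lambda),L(\mu))\cong E^m(L(\lambda)\otimes L(\mu),0)$. Iterating (5.4) therefore gives

$$\sum_m\dim\operatorname{Ext}^m(L(\lambda),L(\mu))\,t^m=\text{the coefficient of $z^0$ in }\ \prod_{r\ge0}\ \sum_{c\in S(\lambda_r,\mu_r)}R_c(z^{p^r}).\tag{5.5}$$

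The formula for tilting modules at the end of [P, §5] also follows. It is the coefficient of $t^{m+1}z^{-(pa+i)-2}$ in (5.4), with $N=T(b-1)$ and $c=p+j$.

## 6. The quantum case

Let $q\in k$ be a primitive $l$-th root of unity, with $l\ge2$. Let $G_q$ be the Dipper–Donkin quantum $\mathrm{GL}_2$, with lower triangular subgroup $B_q$. Weights are now pairs $\lambda=(\lambda_1,\lambda_2)$, of degree $|\lambda|=\lambda_1+\lambda_2$. Every module is the direct sum of its homogeneous components, and Ext vanishes between different degrees. The Frobenius twist takes classical $\mathrm{GL}_2$-modules to $G_q$-modules.

**Theorem 4.** *Let $N$ be a finite-dimensional homogeneous $\mathrm{GL}_2$-module. Let $\lambda,\mu$ be dominant weights with*

$$\lambda_1-\lambda_2=lb+j,\qquad \mu_1-\mu_2=la+i,\qquad 0\le i,j<l,\qquad l\deg N+|\lambda|=|\mu|.$$

*Then $\operatorname{Ext}^m_{G_q}(N^F\otimes\Delta(\lambda),\nabla(\mu))$ and $\operatorname{Ext}^m_{G_q}(N^F\otimes\Delta(\lambda),\Delta(\mu))$ are given by the formulas of Theorem 1, with $l$ in place of $p$ in the conditions on $i,j$ and in the definitions of $\bar\imath$ and $j_n$. The Ext groups on the right are still those of classical $\mathrm{SL}_2(k)$.*

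We use the following basic facts from [DD], [D1] and [D2].

* The algebra $k[B_q]$ has basis $u^rv^sw^n$ with $r,s\in\mathbb Z$ and $n\ge0$, where $u=c_{11}$, $v=c_{22}$, $w=c_{21}$. The element $v$ is central and $wu=quw$. The elements $u,v$ are grouplike, and $\delta(w)=w\otimes u+v\otimes w$. The Frobenius map sends the classical coordinate $c_{rs}$ to $c_{rs}^l$.
* For dominant $\lambda$, restriction followed by evaluation $\nabla(\lambda)\to k_\lambda$ induces the isomorphism (K). This is the tensor identity together with Kempf's vanishing theorem [D1, §§1, 3].
* The module $\nabla(n,0)$ is the degree $n$ part of the comodule algebra $k[e_1,e_2]$. Over $B_q$, the coaction is $e_1\mapsto e_1\otimes u+e_2\otimes w$ and $e_2\mapsto e_2\otimes v$. The other $\nabla(\lambda)$ are determinant twists of these, and $\Delta(\lambda)=\nabla(-\lambda_2,-\lambda_1)^*$. Both are simple if $\lambda_1-\lambda_2<l$.

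*Proof of Theorem 4.* We check each ingredient of §§2–3.

*Modules.* For a vector $y$ of weight $(r,s)$ in a $B_q$-module, the coaction has the form

$$y\mapsto\sum_n f_ny\otimes u^{r-n}v^sw^n,$$

where $f_ny$ has weight $(r-n,s+n)$. The $q$-binomial theorem gives

$$\delta(w^n)=\sum_h\binom nh_q\,w^hv^{n-h}\otimes u^hw^{n-h}.$$

So coassociativity says precisely that $f_hf_{h'}=\binom{h+h'}{h}_qf_{h+h'}$. Let $D_q$ be the commutative algebra with this multiplication. In a fixed degree, record the weight $(r,s)$ by the integer $r-s$. Then $B_q$-modules of degree $e$ are the graded $D_q$-modules with weights congruent to $e$ modulo $2$ in which each vector is killed by almost all $f_n$.

*Twists and tensor products.* On $N^F$, the element $f_{ln}$ acts as the classical $f_n$ does on $N$, and the other $f_r$ act as zero. If $y'$ has weight $(r',s')$, multiplying the coactions gives

$$f_n(y\otimes y')=\sum_{h+h'=n}q^{h(r'-h')}\,f_hy\otimes f_{h'}y'.$$

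In every nonzero term, the power of $q$ equals $1$ if either factor is a Frobenius twist or if the second factor is $k_{(0,1)}$. These are the only quantum tensor products whose structure is used in §§2–3, with $k_{(0,1)}$ playing the part of $k_{-1}$.

*Fact (W).* We have $f_r(e_1^re_2^s)=e_2^{r+s}$. Hence the $B_q$-socle of $\nabla(\lambda)$ is its lowest weight line. Dually, $\Delta(\lambda)$ is generated over $D_q$ by its highest weight vector. Its weight spaces are one-dimensional, so (W) holds.

*Fact (K) at $-1$.* Tensor the sequence $0\to k_{(0,1)}\to\nabla(1,0)\to k_{(1,0)}\to0$ on the left with $X$. By (K) for the weights $(0,0)$ and $(1,0)$, the surjection induces an isomorphism on $\operatorname{Ext}^*_{B_q}(M,-)$. Hence $\operatorname{Ext}^*_{B_q}(M,X\otimes k_{(0,1)})=0$. Absorbing a power of the determinant into $X$ gives the same for every weight $(r,r+1)$.

*The factorisation.* The $q$-Lucas identity states that

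$$\binom{ln+r}{ln'+r'}_q=\binom n{n'}\binom r{r'}_q\qquad(0\le r,r'<l).$$

It shows that $f_n\otimes f_r\mapsto f_{ln+r}$ is an isomorphism $D\otimes A\to D_q$. Here $D$ is the classical divided power algebra, and $A=k[x]/(x^l)$ is the span of $f_0,\dots,f_{l-1}$ in $D_q$.

The proofs of Lemma 2, Proposition 3 and Theorem 1 now apply with $l$ in place of $p$. In $V\boxtimes Y$, the factor $V$ is a classical $D$-module, so the groups on the right are classical. ∎

The tensor formula also shows that the flip $N^F\otimes X\to X\otimes N^F$ is a $B_q$-isomorphism. By (K) with $m=0$ and $\lambda=(0,0)$, it is a $G_q$-isomorphism. Thus the dualisations in §4 remain valid, and (4.1)–(4.3) and (4.5)–(4.9) hold for $G_q$, with the two arguments of each Ext group given equal degrees.

For homogeneous classical modules of equal degree, $\operatorname{Ext}_{\mathrm{GL}_2}=\operatorname{Ext}_{\mathrm{SL}_2}$. For degrees of opposite parity, $\operatorname{Ext}_{\mathrm{SL}_2}$ vanishes. So (4.6) gives [P, Theorem 7.1], formulas (4.8) and (4.9) give [P, Theorem 7.2], and (4.7) gives [P, Theorem 7.3]. In the arXiv version of the last theorem, the printed determinant twists must be corrected so that the degrees agree. For example, its first formula needs $d=lf$.
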